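\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\Prob{{\rm Prob}}
\def\dist{{\rm dist}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[The sharp corona exponent in the bidisc]
{The sharp exponent in the $H^p$-corona theorem for the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A35, 30H80, 32A27}

\begin{document}

\begin{abstract}
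Given a holomorphic mapping $f$ from the polydisc $\D^n$ to $\C^m$ with
$\delta\le|f|\le1$, we ask how large a solution of $f\cdot\psi=\phi$ in the Hardy
space $H^p$, $1<p<\infty$, has to be. In the bidisc the best bound that is
uniform in $m$ is $\delta^{-5}$, up to logarithms. It is thus larger than the bound
$\delta^{-3}$ known for the Bergman space and for the Hardy space of the ball,
and it disproves a polydisc estimate of Treil and Wick. In dimension $n$ the exponent
lies between $n+1+2\lfloor n/2\rfloor$ and $3n-1$. The same statements hold for
surjective morphisms of any rank. The lower bounds come from a discrete
version of the Coleff--Herrera residue.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\ldots,f_m)$ be holomorphic in a bounded pseudoconvex domain in $\C^n$,
and suppose that
\begin{equation}\label{corona}
0<\delta\le|f|\le1,
\end{equation}
where $|\cdot|$ is the Euclidean norm. We consider the equation
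$f\cdot\psi=\sum f_j\psi_j=\phi$ and the dependence of its best solution on $\delta$.
Throughout the paper
$$
\mu=\min(n,m-1),\qquad L=\log(e/\delta).
$$
Skoda's theorem, \cite{Sk}, gives the bound $\delta^{-1-\mu}$, up to a power of $L$,
in the Bergman space. The same exponent governs the Hardy spaces of smooth
domains. For $H^2$ and domains with a plurisubharmonic defining function this is due to
Andersson, \cite{A1}, and Xing, \cite{X}, has recently proved it for $p\le2$ in all
pseudoconvex domains with $C^2$ boundary. For strictly pseudoconvex domains and
$p<\infty$ it was obtained by Andersson and Carlsson, \cite{AC}, and extended to
morphisms of higher rank in \cite{A2}, where it appears as a global companion of
the Brian\c con--Skoda theorem. Bounded solutions need not exist: according to the
preprint \cite{PWY} of Pan, Wang and Yu, the $H^\infty$-corona theorem fails both in the
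ball and in the polydisc.

\smallskip

From now on $H^p=H^p(\D^n)$, $1<p<\infty$, with the norm $\|\cdot\|_p$ of $L^p(\T^n)$.
Let $C_{n,p}(\delta)$ be the least constant such that, for every $m$, every $f$
satisfying \eqref{corona} in $\D^n$, and every $\phi\in H^p$, there is a solution with
$\|\psi\|_p\le C_{n,p}(\delta)\|\phi\|_p$. The $H^p$-corona theorem in the polydisc
goes back to Lin, \cite{Lin}, and Li, \cite{Li}; see also Boo, \cite{Bo}, and Trent, \cite{Tr}.
The strongest estimate in the literature is that of Treil and Wick, \cite{TW}, who state
that $C_{n,p}(\delta)\lesssim\delta^{-2}L$ in every dimension. Our main result shows that
neither this exponent nor Skoda's is the correct one.

\begin{thm}\label{main}
For $1<p<\infty$ there are positive constants $c$ and $C$ such that
$$
c\,\delta^{-5}L^{-4}\le C_{2,p}(\delta)\le C\,\delta^{-5}L^{2},\qquad 0<\delta\le1.
$$
\end{thm}

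It is the case $n=2$ of the next two theorems. Constants in the sequel may depend on
$n$ and $p$, but never on $m$ or $\delta$.

\begin{thm}\label{lower}
Let $n\ge2$ and $n'=\lfloor n/2\rfloor$. For each $0<\delta\le1$ there is a polynomial
mapping $f$ satisfying \eqref{corona} in $\D^n$ such that every solution of
$f\cdot\psi=1$ in $H^p$ has
$$
\|\psi\|_p\ge c\,\delta^{-(n+1+2n')}L^{-4n'}.
$$
\end{thm}

\begin{thm}\label{upper}
Assume that $f$ satisfies \eqref{corona} in $\D^n$ and that $\mu\ge2$. For each $\phi\in H^p$
the equation $f\cdot\psi=\phi$ has a holomorphic solution with
$$
\|\psi\|_p\le C\,\delta^{-(3\mu-1)}L^2\|\phi\|_p.
$$
\end{thm}

Thus Skoda's exponent $n+1$ fails in the Hardy space of every polydisc of dimension
$n\ge2$. For $n\ge3$ the two bounds do not meet, and we have not been able to close the gap;
see Remark~\ref{gap}. The examples in Theorem~\ref{lower} have $O(\delta^{-4})$ components.
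However, the failure does not depend on having many generators.

\begin{thm}\label{three}
For each $0<\delta\le1$ there are three polynomials satisfying \eqref{corona} in $\D^2$
such that every solution of $f\cdot\psi=1$ in $H^p$ has $\|\psi\|_p\ge c\,\delta^{-10/3}$.
\end{thm}

\smallskip

For a morphism $f\colon\C^m\to\C^r$ over $\D^n$, of norm at most $1$, the
natural replacement of \eqref{corona} is $\det(ff^*)\ge\delta^2$, cf., \cite{A2}.
Let $C^r_{n,p}(\delta)$ be the corresponding best constant.

\begin{cor}\label{matrix}
For every $r$ we have $C_{n,p}(\delta)\le C^r_{n,p}(\delta)\le r\,C_{n,p}(\delta)$. In particular,
the sharp exponent in the bidisc is $5$ for morphisms of every rank.
\end{cor}

Taking a constant for $\phi$ in Theorem~\ref{lower} we also find that there is no uniform
Brian\c con--Skoda theorem in $H^p(\D^2)$ with an exponent $s<5$: the conditions $|f|\le1$ and
$|\phi|\le|f|^s$ imply no bound for the smallest $H^p$-solution. For local division
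in two variables the exponent $2$ suffices.

\smallskip

Since our results contradict a published estimate, we give at once a check that is
independent of the rest of the paper. It is adapted from the Masser--Philippon example
for the effective Nullstellensatz, see \cite{Br}. It has no bearing on the one-variable
results of \cite{TW}.

\begin{ex}
Let $d\ge2$, $t=2^{-d}$, and
$$
f_1=z_1^d,\qquad f_2=z_2^d-2tz_1,\qquad f_3=t(1-2z_2).
$$
If $|f_2|,|f_3|\le\epsilon t$ with $d^2\epsilon$ small, then $2z_2=1+O(\epsilon)$, so
$2z_1=1+O(d\epsilon)$ and $f_1=t(1+O(d^2\epsilon))$. Hence $t/d^2\lesssim|f|\lesssim1$ in $\D^2$.
For a power series $h=\sum h_{i,j}z_1^iz_2^j$ put
$$
\ell(h)=\sum_{l=0}^{d-1}(2t)^l\,h_{d-1-l,\;d(l+1)-1}.
$$
Then $\ell(f_1h)=0$, and $\ell(f_2h)=0$ by telescoping. If $f\cdot\psi=1$, then
$2\|\psi_3\|_1\ge|\ell(\psi_3)|=|\ell(1/f_3)|=t^{-3}/4$.
After normalization, $C_{2,p}(\delta)\gtrsim\delta^{-3}L^{-6}$.
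\end{ex}

Here a single residue is responsible for the bound. The new feature behind
Theorem~\ref{lower} is that the boundary of the bidisc can be approached on many
mutually incomparable pairs of scales. A bounded mapping can carry a residue of size
$\delta^{-3}$ on about $\delta^{-2}$ of them, and these residues can be made to add up.
The proof of Theorem~\ref{upper} follows the tradition of \cite{Lin} and \cite{Tr}, that is,
the Koszul complex together with Wolff's integration by parts in each variable. A direct
estimate of the resulting integrals gives the exponent $3\mu+1$, and the point is to save
two powers of $\delta$.

\tableofcontents

\section{A Koszul complex on the torus}\label{koszul}

In this section and the next we assume that $f$ and $\phi$ are holomorphic in a neighborhood
of the closed polydisc. The general case of Theorem~\ref{upper} follows by dilation and a normal
family argument.

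Let $\iota$ be interior multiplication with $f$ on $\Lambda\C^m$; its norm is at most $1$.
Let $\sigma=\bar f/|f|^2$, and write $\partial_j=\partial/\partial z_j$ and
$\dbar_j=\partial/\partial\bar z_j$. For $J=\{j_1<\cdots<j_k\}\subset\{1,\ldots,n\}$ set
\begin{equation}\label{udef}
u_J=k!\,\sigma\w\dbar_{j_1}\sigma\w\ldots\w\dbar_{j_k}\sigma
=k!\,\frac{\overline{f\w\partial_{j_1}f\w\ldots\w\partial_{j_k}f}}{|f|^{2k+2}}.
\end{equation}
This function takes values in $\Lambda^{k+1}\C^m$, so it vanishes if $k>\mu$. Since
$\iota\sigma=1$ and $\iota\dbar_j\sigma=0$,
\begin{equation}\label{ueq}
\iota u_\emptyset=1,\qquad
\iota u_J=\sum_{a=1}^k(-1)^{a-1}\dbar_{j_a}u_{J\setminus j_a},\quad k\ge1;
\end{equation}
the second derivatives of $\sigma$ on the right cancel in pairs.

Let $Q_j$ be the projection in $L^p(\T^n)$ onto strictly negative frequencies in $z_j$, and
let $Q_J=\prod_{j\in J}Q_j$. By the M.~Riesz theorem these projections are bounded on functions
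with values in any Hilbert space. For $G$ smooth on the closed polydisc let $T_JG$ be its
Cauchy transform in the variables $z_j$, $j\in J$, restricted to $\T^n$. It is the element in the
range of $Q_J$ such that, with the other variables fixed on the torus,
\begin{equation}\label{dual}
\int_{\T^J}T_JG\cdot h\prod_{j\in J}z_j=\frac1{\pi^{k}}\int_{\D^J}G\cdot h\,dA
\end{equation}
for all holomorphic polynomials $h$. Integrals over tori are always normalized.
From \eqref{dual} and Stokes' theorem,
\begin{equation}\label{trules}
Q_J\iota T_JG=T_J\iota G,\qquad T_J\dbar_jG=Q_jT_{J\setminus j}G,\quad j\in J.
\end{equation}

\begin{lma}\label{zigzag}
Let $v_J=T_J(\phi u_J)$. There is $\psi\in H^p$ with $f\cdot\psi=\phi$ and
$\|\psi\|_p\lesssim\sum_J\|v_J\|_p$.
\end{lma}

\begin{proof}
Let $X^{k,l}=\bigoplus_{|J|=k}Q_JL^p(\T^n,\Lambda^l\C^m)$, and define
$$
(dx)_J=\sum_a(-1)^{a-1}Q_{j_a}x_{J\setminus j_a},\qquad
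(\iota x)_J=Q_J\iota(x_J).
$$
Multiplication by a bounded holomorphic function preserves the kernel of $Q_J$.
Therefore $d^2=0$, $\iota^2=0$, and $d\iota=\iota d$.

Split $L^p$ into $2^n$ summands according to the set $S$ of variables in which the frequency
is negative. On the summand $S$ the $d$-complex is the augmented cochain complex of the simplex with
vertex set $S$, and it is contractible unless $S=\emptyset$. Hence the kernel of $d$ in degree
$0$ is $H^p$, and each $d$-closed $x$ of degree $k\ge1$ is $dy$ for some $y$ with $\|y\|\lesssim\|x\|$.

Let $v_k=(v_J)_{|J|=k}\in X^{k,k+1}$. By \eqref{ueq} and \eqref{trules}, $\iota v_0=\phi$ and
$\iota v_{k+1}=dv_k$. Starting with $y_{n+1}=0$ we solve
$$
dy_k=v_k-\iota y_{k+1},\qquad k=n,\ldots,1;
$$
at each step the right hand side is $d$-closed. Then $\psi=v_0-\iota y_1$ satisfies $d\psi=0$ and
$\iota\psi=\phi$, and it has the stated bound.
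\end{proof}

\section{Estimates of the Cauchy transforms}\label{estimates}

We work in $\D^k$, with the measure $d\lambda=\prod(1-|z_j|^2)\,dA$. Let $q=p/(p-1)$ and
$\partial_A=\prod_{j\in A}\partial_j$. For a holomorphic Hilbert space valued $\Phi$ and
$A\subset\{1,\ldots,k\}$ put
$$
\|\Phi\|_{A,p}=\Big\|\Big(\int_{[0,1]^A}|\Phi(rx)|^2\prod_{j\in A}(1-r_j)\,dr_j\Big)^{1/2}\Big\|_{L^p(\T^k,dx)},
$$
where $rx=(r_1x_1,\ldots,r_kx_k)$ and $r_j=1$ for $j\notin A$.

\begin{lma}\label{lp}
Let $A_0,\ldots,A_l$ be disjoint subsets of $\{1,\ldots,k\}$, and let $|f|\le1$. Then
$$
\big\|\partial_{A_0}\Phi\otimes\partial_{A_1}f\otimes\cdots\otimes\partial_{A_l}f\big\|_{\{1,\ldots,k\},p}
\lesssim\|\Phi\|_p.
$$
\end{lma}

\begin{proof}
In one variable, the $L^p$-norms of the Littlewood--Paley $g$-function and of the radial maximal
function of a Hilbert space valued holomorphic function are bounded by its $H^p$-norm. If we
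include the $L^2$-integration over $[0,1]^A$ in the Hilbert space, this gives
\begin{equation}\label{onevar}
\|\partial_j\Phi\|_{A\cup j,p}+\|\Phi\|_{A\cup j,p}\lesssim\|\Phi\|_{A,p},\qquad j\notin A.
\end{equation}
If $C\cap A=\emptyset$, then Leibniz' rule in the form
$$
\Phi\otimes\partial_Cf=\sum_{B\subset C}(-1)^{|B|}\partial_{C\setminus B}(\partial_B\Phi\otimes f),
$$
together with \eqref{onevar}, yields
$$
\|\Phi\otimes\partial_Cf\|_{A\cup C,p}\lesssim\sum_{B\subset C}\|\partial_B\Phi\otimes f\|_{A\cup B,p}
\lesssim\|\Phi\|_{A,p}.
$$
We apply \eqref{onevar} for $j\in A_0$, then the last inequality for $C=A_1,\ldots,A_l$, and finally
\eqref{onevar} for the variables that remain.
\end{proof}

Let $A,B,C_1,\ldots,C_l$ be disjoint, with all $C_i$ non-empty, and put
$$
\Xi=|\partial_A\phi|\,|\partial_Bh|\prod_{i=1}^l|\partial_{C_i}f|\prod_{j=1}^k|\partial_jf|,
$$
where $h$ is holomorphic and vector valued. Group the factors $|\partial_jf|$, $j\notin B$, with
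$|\partial_Bh|$, and all other factors with $|\partial_A\phi|$. Lemma~\ref{lp} applies to both groups, so
the Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{bilinear}
\int_{\D^k}\Xi\,d\lambda\lesssim\|\phi\|_p\|h\|_q.
\end{equation}

The two powers of $\delta$ are saved by the following form of Uchiyama's lemma.

\begin{lma}\label{uchiyama}
If $f$ satisfies \eqref{corona} and $\Phi$ is Hilbert space valued, both holomorphic near
$\overline\D$, then
$$
\int_\D|\Phi|\frac{|f'|^2}{|f|^2}(1-|z|^2)\,dA\lesssim L^2\int_\T|\Phi|.
$$
\end{lma}

\begin{proof}
Let $v=|f|^{2/L}$. Then $e^{-2}\le v\le1$ and $\partial\dbar v\ge L^{-2}v|f'|^2/|f|^2$. The function
$u=(|\Phi|^2+\epsilon)^{1/2}$ has a subharmonic logarithm, so
$\partial\dbar(ue^v)\ge ue^v\partial\dbar v$. Apply Green's formula to $ue^v$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
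By Lemma~\ref{zigzag} it is enough to estimate $v_J$ when $k=|J|\le\mu$. Clearly
$\|v_\emptyset\|_p\le\delta^{-1}\|\phi\|_p$. Let $k\ge1$, say $J=\{1,\ldots,k\}$, and fix the other
variables on the torus. By \eqref{dual} and the M.~Riesz theorem we have to prove that
\begin{equation}\label{goal}
\Big|\int_{\D^k}\phi\,h\cdot u_J\,dA\Big|\lesssim\delta^{-(3\mu-1)}L^2\|\phi\|_p\|h\|_q
\end{equation}
for holomorphic polynomials $h$ with values in $\Lambda^{k+1}\C^m$.

In one variable, $\int_\D G\,dA=\int_\D(2G+z\partial G)(1-|z|^2)\,dA$, since the difference is the
integral of $\partial(z(1-|z|^2)G)$. We use this in each variable. The numerator in \eqref{udef} is
anti-holomorphic and bounded by $|f|\prod|\partial_jf|$, so the derivatives only fall on $\phi$, $h$, and
$|f|^{-2k-2}$. Since $\partial_C|f|^2=\langle\partial_Cf,f\rangle$, the chain rule bounds the left hand side
of \eqref{goal} by a finite sum of integrals
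\begin{equation}\label{term}
\int_{\D^k}\frac{\Xi}{|f|^{2k+1+l}}\,d\lambda,\qquad l\le k.
\end{equation}
If $2k+1+l\le3\mu-1$ we just use \eqref{bilinear}. Otherwise $k=\mu\ge2$ and $l\ge k-1$. Then either
some $C_i$ has a single element, or $k=2$, $l=1$, and $C_1=\{1,2\}$.

In the first case, say $C_1=\{1\}$, we have $\Xi=|\partial_1f|^2|\Phi|$, where $\Phi$ is the tensor
product of the other holomorphic factors. Lemma~\ref{uchiyama} in the variable $z_1$ bounds \eqref{term} by
a constant times
$$
\delta^{-(2k-1+l)}L^2\int_\T\int_{\D^{k-1}}|\Phi|\,d\lambda.
$$
Here $2k-1+l\le3\mu-1$. The inner integral is estimated by \eqref{bilinear} in $k-1$ variables, and the
outer one by H\"older's inequality.

In the second case the integrand in \eqref{term} is at most
$$
\delta^{-5}|\phi||h|\Big(|\partial_1\partial_2f|^2+\frac{|\partial_1f|^2|\partial_2f|^2}{|f|^2}\Big).
$$
For the first term we apply Lemma~\ref{lp} to $\phi\,\partial_1\partial_2f$ and to
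$h\otimes\partial_1\partial_2f$. The second term is treated as in the first case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{matrix}]
The first inequality follows by taking the direct sum of a row and the identity on $\C^{r-1}$. For the second
we use Fuhrmann's reduction, \cite{Fu}, as presented in \cite{A2}. If $f^1,\ldots,f^r$ are the rows of $f$,
then $F=f^1\w\ldots\w f^r$ satisfies $\delta\le|F|\le1$. Solve $F\cdot H_j=\phi_j$, and let $\psi_j$ be the
contraction of $H_j$ with all rows except $f^j$, with the sign that makes $f^j\cdot\psi_j=\phi_j$. Then
$f^i\cdot\psi_j=0$ for $i\ne j$ and $|\psi_j|\le|H_j|$, so $\psi=\sum\psi_j$ will do.
\end{proof}

\section{A discrete residue}\label{residue}

The examples will first be built on a torus of large dimension, whose coordinates represent widely separated
scales in the polydisc.

Let $V$ be a finite set, whose elements we call {\em letters}, and let $w_j$, $j\in V$, be the coordinates on
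$\T^V$. The integral over $\T^V$ is denoted by $\E$. Assume that $V=V_1\cup\cdots\cup V_n$, where $V_\nu$
is a linearly ordered set with $N_\nu$ elements. These sets may overlap, and their orders are unrelated.
A frequency $\alpha\in\Z^V$ is {\em admissible} if, for each $\nu$, either $\alpha$ vanishes on $V_\nu$
or its last non-zero entry in $V_\nu$ is positive. The trigonometric polynomials with admissible
frequencies form an algebra $\A$.

A {\em state} is a multiindex $s$ with $0\le s_\nu\le N_\nu$, and it is {\em positive} if all $s_\nu\ge1$.
A letter is {\em on} at $s$ if it is among the first $s_\nu$ letters of each $V_\nu$ that contains it.
Let $h^s$ be the function obtained from $h$ by integrating out the letters that are not on.
If $\alpha$ and $\alpha'$ are admissible, then the last non-zero entry of $\alpha+\alpha'$ in $V_\nu$ stands at the
later of the corresponding places for $\alpha$ and $\alpha'$. Hence
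\begin{equation}\label{mult}
(hh')^s=h^s\,(h')^s,\qquad h,h'\in\A.
\end{equation}

Each letter is given one of the {\em colors} $0,1,\ldots,n$. We require that one letter $*$, of color $0$,
comes first in every $V_\nu$. We also require that the last letter $\hat\nu$ of $V_\nu$ has color $\nu$ and
belongs to no other $V_{\nu'}$. The {\em step} from $s-e_\nu$ to $s$, where $e_\nu$ is a unit vector,
has the color of letter number $s_\nu$ in $V_\nu$. This is the only letter that the step can switch on.

A positive state $t$ is the upper corner of a {\em cell} with vertices $t-\epsilon$, $\epsilon\in\{0,1\}^n$.
Let $c_\nu(t)$ be the color of its edges in direction $\nu$. For a function $A$ of the state, put
$$
\square_tA=\sum_\epsilon(-1)^{|\epsilon|}A(t-\epsilon),\qquad
\omega(t)=\det\big(1_{c_\nu(t)=k}\big)_{\nu,k=1}^n.
$$
Thus $\omega(t)=\pm1$ if the colors $c_\nu(t)$ form a permutation of $1,\ldots,n$, and $\omega(t)=0$
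otherwise. The next lemma plays the role of the global residue theorem.

\begin{lma}\label{global}
Suppose that $A(s)=0$ unless $s$ is positive. Suppose also that $A(s)=A(s-e_\nu)$ whenever this step has color $0$,
and whenever it has a color $k\ne0,\nu$ and $s_k=N_k$. Then
$$
\sum_t\omega(t)\,\square_tA=A(N_1,\ldots,N_n).
$$
\end{lma}

\begin{proof}
For $n=1$ the sum telescopes. Let $n>1$. If some $c_\nu(t)=0$, then $\square_tA=0$. For all other cells
every row of the matrix defining $\omega(t)$ has sum $1$. We may therefore replace its last column by a
column of ones, and so replace $\omega$ by $\sum_\nu(-1)^{n+\nu}\omega_\nu$, where $\omega_\nu$ is the minor
without row $\nu$ and column $n$.

As $\omega_\nu$ does not depend on $t_\nu$, the sum over $t_\nu$ telescopes to a mixed difference on the
face $s_\nu=N_\nu$. If $\nu<n$ and $\omega_\nu\ne0$, then one of the remaining directions has color $\nu$, and this
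difference vanishes. On the face $s_n=N_n$ the color $n$ can be renamed $0$, and we conclude by induction.
\end{proof}

Now let $P_k\in\A$ depend only on letters of color $k$, and not on $\hat1,\ldots,\hat n$. Choose $B\ge1$ with
$|P_k|\le B/2$ for $k\ge1$, and put
\begin{equation}\label{data}
f_0=P_0,\qquad f_k=P_k+Bw_{\hat k},\quad 1\le k\le n.
\end{equation}
Fix $0<\kappa\le1$, and let $\chi_k^s$ be the indicator function of $\{|f_k^s|<\kappa/2\}$. Define $a_k^s=1/f_k^s$
outside this set and $a_k^s=0$ on it. These functions depend only on the letters of color $k$ that are on at $s$,
and they change only along steps of color $k$. Our residue is the function
\begin{equation}\label{kdef}
K=w_*\sum_t\omega(t)\,\square_t(a_0a_1\cdots a_n).
\end{equation}
It is modelled on $1/f_0$ times the product $\dbar(1/f_1)\w\ldots\w\dbar(1/f_n)$ of Coleff and Herrera, \cite{CH}.
Put $\Theta=N_1\cdots N_n$, and let $\beta$ be the maximum of $\|\chi_k^s\|_q$ over all colors $k$ and
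positive states $s$. Notice that $|K|\lesssim\Theta\kappa^{-n-1}$.

\begin{lma}\label{annih}
There are bounded functions $K_0,\ldots,K_n$ such that
$\E(Kf_k\psi)=\E(K_k\psi)$ for all $\psi\in\A$, and
$\|K_k\|_q\lesssim B^{-n}+\Theta\kappa^{-n}\beta$.
\end{lma}

\begin{proof}
By \eqref{mult}, we may replace $f_k$ by $f_k^s$ in $\E(w_*\psi f_ka_0^s\cdots a_n^s)$, and
$f_k^sa_k^s=1-\chi_k^s$. Hence $\E(Kf_k\psi)=\sum_t\omega(t)\square_tA_k+\E(K_k'\psi)$, where
$$
A_k(s)=\E\Big(w_*\psi\prod_{l\ne k}a_l^s\Big),\qquad
K'_k=-w_*\sum_t\omega(t)\,\square_t\Big(\chi_k\prod_{l\ne k}a_l\Big).
$$
A cell with $\omega(t)\ne0$ has all $t_\nu\ge2$, so its vertices are positive and
$\|K_k'\|_q\lesssim\Theta\kappa^{-n}\beta$. If $k\ge1$, such a cell has a direction of color $k$, along which $A_k$
is constant. So we can take $K_k=K'_k$.

We claim that Lemma~\ref{global} applies to $A_0$. If $s$ is not positive, then $*$ is off, so
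$(w_*\psi)^s=0$ by \eqref{mult} and $A_0(s)=0$. Steps of color $0$ clearly do not change $A_0$. Finally, consider
a step from $s'=s-e_\nu$ to $s$ of color $k\ne0,\nu$, with $s_k=N_k$. The letter $\hat k$ is on at both states, and
$$
a_k^s=\sum_{i\ge0}(-P_k^s)^i(Bw_{\hat k})^{-i-1},
$$
with uniform convergence. The factors $w_{\hat k}$ and $a_l^s=a_l^{s'}$, $l\ne k$, involve only letters that are
on at $s'$. Since $P_k^s\in\A$, \eqref{mult} for the state $s'$ shows that $A_0(s)$ is unchanged when $P_k^s$
is replaced by $P_k^{s'}$. This proves the claim.

It follows that we can take $K_0=K_0'+w_*/(f_1\cdots f_n)$, and the last term is bounded by $(2/B)^n$.
\end{proof}

\section{Polynomial mappings}\label{poly}

We return to the polydisc by a lacunary substitution, a device that is familiar from the transference
between martingales and Fourier series, cf., \cite{Bou}. We allow some auxiliary generators; they will be used to
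keep the mapping away from the origin on exceptional sets.

Let $\{E_I\}$ be a family, possibly empty, of continuous functions on $\T^V$. Each index $I$ is a non-empty set
of letters of a single color, and $E_I$ depends only on the letters in $I$. Write $|E|^2=\sum|E_I|^2$.

\begin{prop}\label{transfer}
Assume that $\sum|f_k|^2+|E|^2\le\Gamma^2$ on $\T^V$. Assume also that, for each color $k$ and positive state $s$,
\begin{equation}\label{floor}
|f_k^s|^2+{\sum}'|E_I|^2\ge\kappa^2/4\quad\text{on }\T^V,
\end{equation}
where the sum is over those $I$ of color $k$ whose letters are all on at $s$. Then there is a polynomial mapping $F$,
with one component for each $f_k$ and each $E_I$, such that $\kappa/4\le|F|\le2\Gamma$ in $\D^n$, and such that
\begin{equation}\label{testing}
|\E K|\lesssim\Big(B^{-n}+\Theta\kappa^{-n-1}(\beta+\|E\|_q)\Big)\|\psi\|_p
\end{equation}
for every solution $\psi\in H^p$ of $F\cdot\psi=1$.
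\end{prop}

\begin{proof}
By uniform approximation we may assume that the $E_I$ are trigonometric polynomials, at the cost of
arbitrarily small errors in the hypotheses and in $\|E\|_q$. Let $K^\circ$ and $H_k$ be Fej\'er means, of the same
order, of $K$ and $Kf_k-K_k$. Then $\E K^\circ=\E K$ and $|K^\circ|\le\sup|K|$. By Lemma~\ref{annih}, $H_k$ has no
frequency $-\alpha$ with $\alpha$ admissible. Since $K^\circ f_k-H_k\to K_k$ in $L^q$, we can fix the order so that
\begin{equation}\label{fejer}
\|K^\circ f_k-H_k\|_q\lesssim B^{-n}+\Theta\kappa^{-n}\beta.
\end{equation}

Let $r_\nu(j)$ be the position of $j$ in $V_\nu$, and let $M$ be a large integer. Substitute
$$
w_j(z)=\prod_{\nu:\,j\in V_\nu}z_\nu^{M^{3r_\nu(j)}},
$$
and write $\tilde h(z)=h(w(z))$. For fixed $\alpha$ and large $M$, the exponent of $z_\nu$ in $w(z)^\alpha$ has the
sign of the last non-zero entry of $\alpha$ in $V_\nu$. If this entry is at position $r$, the exponent is of order $M^{3r}$.
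In particular $\tilde f_k$ is a polynomial. Moreover, $\int_{\T^n}\tilde h\to\E h$ as $M\to\infty$ for every continuous
$h$, since this is true for characters. The components of $F$ are $F_k=\tilde f_k$ and
$$
F_I=\tilde E_I\prod_{\nu:\,I\cap V_\nu\ne\emptyset}z_\nu^{M^{3r_\nu(I)+1}},\qquad
r_\nu(I)=\max_{j\in I\cap V_\nu}r_\nu(j).
$$
For large $M$ these are polynomials, and $|F|\le2\Gamma$ by the maximum principle.

To bound $|F|$ from below, write $z_\nu=e^{-\tau_\nu}\zeta_\nu$ with $\zeta\in\T^n$ and $0<\tau_\nu\le\infty$.
Choose a positive state $t$ such that
$$
\tau_\nu<M^{-3t_\nu+1}\ \text{ if } t_\nu>1,\qquad \tau_\nu\ge M^{-3t_\nu-2}\ \text{ if } t_\nu<N_\nu.
$$
Consider a positive power of $z_\nu$ with exponent of order $M^{3r}$ or $M^{3r+1}$, $1\le r\le N_\nu$. As $M\to\infty$
its modulus is $1+o(1)$ if $r<t_\nu$, and $o(1)$ if $r>t_\nu$, uniformly in $z$. There are $n+1$ colors, so some color $k$
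differs from all $c_\nu(t)$. No letter of that color has position $t_\nu$ in $V_\nu$. Therefore
$$
F_k(z)=f_k^t(w(\zeta))+o(1),\qquad |F_I(z)|=|E_I(w(\zeta))|+o(1),
$$
for all $I$ of color $k$ that are on at $t$. By \eqref{floor}, $|F|\ge\kappa/4$ in $\D^n$ when $M$ is large.

Finally, for large $M$ we have $\int_{\T^n}\tilde K^\circ=\E K$, and each monomial in $\tilde H_k$ has a strictly
positive exponent in some variable. So $\int_{\T^n}\tilde H_k\psi_k=0$ for $\psi_k\in H^p$. If $F\cdot\psi=1$, then
$$
\E K=\sum_k\int_{\T^n}(\tilde K^\circ\tilde f_k-\tilde H_k)\psi_k+\int_{\T^n}\tilde K^\circ\sum_IF_I\psi_I.
$$
Now \eqref{testing} follows from H\"older's inequality and \eqref{fejer}, if $M$ is large enough.
\end{proof}

\smallskip

We now choose the letters. Let $N$ be a large integer. Apart from $*$ there is one {\em block} of letters for each
$l=1,\ldots,n'$. Its letters are numbered $0,1,\ldots,3N+2$, and they are ordered in two opposite ways:
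$$
V_{2l-1}=(*,1,2,\ldots,3N+2),\qquad V_{2l}=(*,3N+1,3N,\ldots,0).
$$
The letters $3N+2$ and $0$ are the last ones in these sets, and thus have colors $2l-1$ and $2l$. The letters
$1,\ldots,3N+1$ are colored periodically,
$$
0,\ 2l,\ 2l-1,\ 0,\ 2l,\ 2l-1,\ \ldots,\ 0.
$$
If $n$ is odd we add the block $V_n=(*,x,y,\hat n)$, where $x$ has color $n$ and $y$ has color $0$.

At a positive state, the letters of block $l$ that are on form an interval. Consider a cell that gives a non-zero
contribution to \eqref{kdef}, and suppose that its edges in the directions $2l$ and $2l-1$ belong to the letters
$i$ and $j$. These letters have the colors $2l-1$ and $2l$ in some order. The intervals at the vertices of the cell are
\begin{equation}\label{intervals}
[i,j],\qquad[i+1,j],\qquad[i,j-1],\qquad[i+1,j-1].
\end{equation}
We must have $i<j$, since for $i>j$ they are all empty and $\square_t=0$. Call $d_l=j-i-1$ the {\em gap} of the cell in
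block $l$.

We say that a vertex is {\em empty} if $*$ is the only letter that is on. An empty vertex occurs only if all gaps are $0$
and, for odd $n$, the last edge belongs to $x$. It is then the lowest vertex of the cell. In each of the first $n'$ blocks
there are exactly $N$ pairs with gap $0$, and in all of them $j$ has color $2l-1$, so that $\omega(t)=1$. Consequently
\begin{equation}\label{split}
\E K=(-1)^nN^{n'}\,\E\big(w_*a_0^\emptyset a_1^\emptyset\cdots a_n^\emptyset\big)
+\sum\pm\E\big(w_*a_0^sa_1^s\cdots a_n^s\big),
\end{equation}
where the superscript $\emptyset$ refers to an empty vertex, and the sum runs over the contributing cells and their
non-empty vertices $s$. Each expectation is a product, since different colors involve different coordinates.

A {\em string} is the ordered set of all letters of one color in one block, the letters $\hat\nu$ excluded. We also count
$\{*\}$ as a string. Each string has at most $N+1$ letters, and those that are on at a given state form an interval in it.

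\begin{proof}[Proof of Theorem~\ref{three}]
Let $n=2$ and $\kappa=1$. Let $w_{k,i}$ be the coordinate of letter number $i$ in the string of color $k$ of the only block.
Put $b_i=8^{1+v(i)}$, where $2^{v(i)}$ is the largest power of $2$ dividing $i$, and
$$
P_0=w_*+\sum_ib_iw_{0,i},\qquad P_k=1+\sum_ib_iw_{k,i},\quad k=1,2.
$$
A non-empty interval of positive integers contains a unique $i_0$ with maximal $v(i_0)$, and at most $2^j$ numbers $i$ with
$v(i)=v(i_0)-j$. So the other coefficients in the interval have sum at most $b_{i_0}/3$, while $1\le b_{i_0}/8$.
We can take $B$ and $\Gamma$ to be constant multiples of $N^3$.

Let $s$ be positive. If some letter of color $k$ other than $*$ is on, then one term of $f_k^s$ exceeds the sum of the moduli
of the others by at least $1$. Hence $|f_k^s|\ge1$, and $a_k^s$ is a series in strictly negative powers of the dominating
coordinate. Every term of the sum in \eqref{split} therefore vanishes. If no such letter is on, then $f_k^s$ equals $w_*$ or
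$1$. We conclude that $\E K=N$, that $\beta=0$, and that \eqref{floor} holds without any $E_I$.

Proposition~\ref{transfer} gives three polynomials $F$ such that $F\cdot\psi=1$ forces $\|\psi\|_p\gtrsim NB^2$. For
$f=F/2\Gamma$ we have $cN^{-3}\le|f|\le1$, and every solution of $f\cdot\psi=1$ has norm $\gtrsim N^{10}$. Given a small
$\delta$ we choose the largest $N$ with $cN^{-3}\ge\delta$. If $\delta$ is not small, a constant mapping will do.
\end{proof}

\section{The extremal examples}\label{extremal}

In the last proof we paid a factor $N^3$ to keep all interval sums away from the origin. Orthogonality suggests that
$\sqrt N$ should be enough. To achieve this we replace domination by an integrality property. The function
$$
g(w)=\frac2\pi\log\frac{1+w}{1-w}
$$
maps $\D$ onto a strip, $g(0)=0$, and $\Im g=\pm1$ almost everywhere on $\T$. For an interval $I$ in a string let
$$
X_I=\sum_{j\in I}g(w_j).
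$$
Then {\em $\Im X_I$ is an integer almost everywhere}. The real part of $g$ has the density $1/(2\cosh(\pi x/2))$, whose Fourier
transform is $1/\cosh\xi$. Hence a sum of $d\ge1$ independent copies of $\Re g$ has a density bounded by $C/\sqrt d$.

The functions $X_I$ are unbounded, so we have to truncate them, and the truncation must be analytic with respect to two
opposite orders. We use outer functions on an ordered group, \cite{HL}; for truncation on the bidisc in general, see \cite{KX}. Put
$$
R=\sqrt N\,(\log N)^2.
$$

\begin{lma}\label{trunc}
Let $A\ge1$ and let $N$ be large enough. For each string $S$ there is $Y_S\in\A$, depending only on the letters in $S$, such that
$$
\E Y_S=0,\qquad|Y_S|\le2R,\qquad\|Y_S-X_S\|_2\le N^{-A}.
$$
\end{lma}

\begin{proof}
Number the letters of $S$ by $1,2,\ldots$. A non-zero frequency supported in $S$ is admissible if its first and last non-zero
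entries are both positive. Let $h(w)=g(\rho w)$ with $1-\rho=N^{-2A-2}$. Then $\|h\|_\infty\le C_A\log N$, and
$\|h-g\|_2^2\lesssim1-\rho$ because the Taylor coefficients of $g$ are $O(1/j)$. Put $U_i=\sum_{j\le i}h(w_j)$.

We define $G_0=0$ and $G_i=G_{i-1}+h(w_i)O_i$, where $O_i$ is the following function of $w_1,\ldots,w_{i-1}$. Let
$$
u_i=-\log(N+1)\,1_{\{|G_{i-1}|>R\}},\qquad \Phi_i=\E u_i+2\Pi u_i,\qquad O_i=e^{\Phi_i},
$$
where $\Pi$ is the orthogonal projection onto the frequencies whose first non-zero entry is positive. Then
$\Re\Phi_i=u_i\le0$ and $\|\Phi_i\|_2^2\le2\|u_i\|_2^2$. The exponential function is $1$-Lipschitz in the left half-plane, so
$|O_i-1|\le|\Phi_i|$. For the same reason $O_i$ is the $L^2$-limit of the exponentials of the Fej\'er means of $\Phi_i$. Hence each non-zero
frequency of $O_i$ has a positive first non-zero entry, and all frequencies of $h(w_i)O_i$ are admissible and non-zero.

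As long as $|G_{i-1}|>R$, the increment is at most $\|h\|_\infty/(N+1)$. Therefore $|G_i|\le R+2\|h\|_\infty\le2R$.

Let $\epsilon_i=\|G_i-U_i\|_2^2$. The functions $h(w_i)(O_i-1)$ are orthogonal, and $\|h\|_2\le\|g\|_2$, so
$$
\epsilon_i-\epsilon_{i-1}\lesssim(\log N)^2\,\Prob(|G_{i-1}|>R)
\le(\log N)^2\Big(\Prob(|U_{i-1}|>R/2)+\frac{4\epsilon_{i-1}}{R^2}\Big).
$$
By Hoeffding's inequality the last probability is at most $4\exp(-c_A(\log N)^2)$. There are at most $N+1$ steps, and
$N(\log N)^2/R^2$ is bounded. It follows that all $\epsilon_i$ decay faster than any power of $N$. We can now take $Y_S$ to be a
sufficiently high Fej\'er mean of the last $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $A=(n+1)q$ in Lemma~\ref{trunc}. The number $\kappa\le1/2$ will be chosen below, independently of $N$. For $k\ge1$ let $S_k$
be the only string of color $k$. We use \eqref{data} with $B=6R$ and
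$$
P_0=\kappa Y_{\{*\}}+\sum_SY_S,\qquad P_k=i\kappa+Y_{S_k},
$$
where the sum is over the strings $S\ne\{*\}$ of color $0$. Each color has at most $n$ strings. Let $\xi_k$ be defined like $P_k$, with
$X$ in place of $Y$. At a positive state $s$ we have $\Im\xi_k^s\in\pm\kappa+\Z$ almost everywhere, and hence
\begin{equation}\label{ideal}
|\xi_k^s|\ge\kappa,\qquad\|P_k^s-\xi_k^s\|_2\le nN^{-A}.
\end{equation}

We first estimate $\E K$. If $\hat k$ is on at $s$, then $\chi_k^s=0$ and $|a_k^s|\le2/B$. Otherwise, and always for $k=0$, \eqref{ideal} gives
\begin{equation}\label{compare}
\chi_k^s\le\frac{2}{\kappa}|P_k^s-\xi_k^s|,\qquad
\Big|a_k^s-\frac1{\xi_k^s}\Big|\le\frac2{\kappa^2}|P_k^s-\xi_k^s|;
\end{equation}
for the second inequality one considers the sets where $\chi_k^s=0$ and $\chi_k^s=1$ separately.
Fix $\gamma$ such that
$$
\frac{n'}{2n'+1}<\gamma<\frac12.
$$
Suppose that $d\ge1$ letters of color $k$, not counting $*$, are on at $s$. We claim that, for $N$ large depending on $\kappa$,
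\begin{equation}\label{decay}
\E|a_k^s|\lesssim\kappa^{-1/2}d^{-\gamma},
\end{equation}
with a constant independent of $\kappa$. Since $d\lesssim N$, this is clear if $\hat k$ is on. If it is not, then
$|\xi_k^s|^{-1}\le\kappa^{2\gamma-1}|\Re\xi_k^s|^{-2\gamma}$. The density of $\Re\xi_k^s$ is at most $C/\sqrt d$ and $2\gamma<1$, so
$\E|\Re\xi_k^s|^{-2\gamma}\lesssim d^{-\gamma}$. Now \eqref{decay} follows from \eqref{ideal} and \eqref{compare}, as $\gamma>1/4$.
When $d=0$ we just use $|a_k^s|\le2/\kappa$.

Consider a non-empty vertex of a cell with gaps $d_1,\ldots,d_{n'}$. By \eqref{intervals}, at least $\lfloor d_l/3\rfloor$ letters of
each of the colors $0$, $2l-1$, $2l$ are on in block $l$. Moreover, \eqref{decay} applies to at least one color. The corresponding term in
\eqref{split} is therefore bounded by a constant times
$$
\kappa^{-n-1/2}\,(1+\max_ld_l)^{-\gamma}\prod_l(1+d_l)^{-2\gamma}
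\le\kappa^{-n-1/2}\prod_l(1+d_l)^{-2\gamma-\gamma/n'}.
$$
There are $O(N^{n'})$ cells with given gaps, and $2\gamma+\gamma/n'>1$. So the sum in \eqref{split} is $O(\kappa^{-n-1/2}N^{n'})$.

At an empty vertex, $a_k^\emptyset=1/(i\kappa)$ for $k\ge1$. The function $w/g(w)$ is bounded and holomorphic in $\D$, with value
$\pi/4$ at the origin. Thus, by \eqref{compare}, $\E(w_*a_0^\emptyset)\to\pi/(4\kappa)$ as $N\to\infty$. The first term in \eqref{split} therefore has modulus
at least $\kappa^{-n-1}N^{n'}/2$ for large $N$. We now fix $\kappa$ so small that
\begin{equation}\label{large}
|\E K|\ge N^{n'}
\end{equation}
for all large $N$. From now on constants may depend on $\kappa$. By \eqref{ideal}, \eqref{compare} and Chebyshev's inequality,
$\beta\lesssim N^{-2A/q}$.

\smallskip

It remains to arrange \eqref{floor}. For a non-empty interval $I$ in a string $S$, let $Y_I$ be the function obtained from $Y_S$ by
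integrating out the letters of $S\setminus I$. Then $\|Y_I-X_I\|_2\le N^{-A}$. Let $\theta\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on
$[0,\kappa/4n]$ and equal to $1$ on $[\kappa/2n,\infty)$. Put
$$
\theta_I=\theta\big(\dist(\Im Y_I,\Z)\big),
$$
with $\Z$ replaced by $\{-1,1\}$ when $I=\{*\}$, and
$$
E_I=\theta_I\prod_{I'}(1-\theta_{I'}^2)^{1/2},
$$
where $I'$ runs over the proper non-empty initial segments of $I$. Summing over all non-empty initial segments of $I$, including $I$
itself, we get
\begin{equation}\label{tele}
\sum_{I'}E_{I'}^2=1-\prod_{I'}(1-\theta_{I'}^2).
\end{equation}
This is at most $1$, and it equals $1$ where $\theta_I=1$. Grouping the intervals by their first letter we see that $|E|^2\lesssim N$.
Hence we can take $\Gamma$ to be a constant multiple of $R$.

Fix a color $k$, a positive state $s$, and a point of $\T^V$. If $\hat k$ is on, then \eqref{floor} is clear. Otherwise consider the
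non-empty intervals $I$ that are on in the strings of color $k$. If $\theta_I=1$ for one of them, \eqref{floor} follows from \eqref{tele}.
If $\theta_I<1$ for all of them, then $\Im P_k^s$ is within $\kappa/2$ of $\pm\kappa+\Z$. In that case $|f_k^s|\ge\kappa/2$, and
\eqref{floor} holds again.

There are $O(N^2)$ intervals, and almost everywhere $E_I\ne0$ implies that $|Y_I-X_I|>\kappa/4n$. Thus $\|E\|_q\lesssim N^{2-2A/q}$. As
$\Theta\lesssim N^n$ and $A=(n+1)q$,
$$
\Theta(\beta+\|E\|_q)\lesssim N^{-n}\lesssim R^{-n}.
$$
By Proposition~\ref{transfer} and \eqref{large}, every solution of $F\cdot\psi=1$ has $\|\psi\|_p\gtrsim N^{n'}R^n$. The mapping
$f=F/2\Gamma$ satisfies $c/R\le|f|\le1$, and every solution of $f\cdot\psi=1$ has
$$
\|\psi\|_p\gtrsim N^{n'}R^{n+1}.
$$
Given a small $\delta$, choose the largest $N$ with $c/R\ge\delta$. Then $R\sim\delta^{-1}$ and $N\sim\delta^{-2}L^{-4}$, which proves the
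theorem. For the remaining $\delta$ a constant mapping will do.
\end{proof}

Theorem~\ref{main} follows from Theorems~\ref{lower} and~\ref{upper}; if $m\le2$ we first add components that are identically zero.

\begin{remark}\label{gap}
The factor $N^{\lfloor n/2\rfloor}$ in \eqref{split} counts corners of a staircase, that is, of a union of $O(N)$ orthants. This is the largest
possible order for the number of such corners in $n$ dimensions, see \cite{BSTY}. It is therefore natural to guess that
$n+1+2\lfloor n/2\rfloor$ is the sharp exponent for all $n$. This is only a heuristic, and we have proved it only for $n=2$.
We also leave open the exact power of $L$ in Theorem~\ref{main}, as well as the sharp exponent for three generators, which by
Theorems~\ref{upper} and~\ref{three} lies between $10/3$ and $5$ in every polydisc of dimension at least two.
\end{remark}

\end{document}
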